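\documentclass[reprint,amsmath,amssymb,apl,aip]{revtex4-2}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Concentration Bounds and the Quantum Detection Limit in Multi-Mode Microwave Spectroscopy of Spin Defects in Calcium Tungstate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive bounds on the spin concentrations that can be inferred from, and detected by, multi-mode microwave spectroscopy of CaWO$_4$. The published Gd$^{3+}$ coupling rate and spin Hamiltonian imply $n\geq7.4\times10^{14}$~cm$^{-3}$, about nine times the reported value, for a standing wave mode and any spin temperature. We then bound the error with which a resonator can detect relaxing two-level ions. The bound covers all probe states, pulse sequences, feedback schemes and receivers, and any number of modes. For a large ensemble in one mode it is attained by a classical drive at critical coupling, whatever the mode profile and inhomogeneous broadening. This gives the exact detection limit in that regime and shows that squeezing and entanglement cannot lower it. For the published resonator we estimate that a 1~nW probe reaches parts per quadrillion, three orders of magnitude below the floor previously proposed.
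\end{abstract}
\maketitle

Calcium tungstate (CaWO$_4$) serves as a host for long-lived electron spins~\cite{LeDantec}, single-spin detection~\cite{Wang} and strong spin-photon coupling~\cite{Franco}, and as a target in dark matter searches~\cite{Angloher}. Its residual impurities matter in each of these roles. Using whispering gallery mode (WGM) electron spin resonance (ESR)~\cite{Farr}, Hartman \emph{et al.}~\cite{Hartman} found Gd$^{3+}$ to be the dominant species in an undoped crystal. They reported a concentration of $(8.28\pm1.24)\times10^{13}$~cm$^{-3}$ and placed the floor of the technique at parts per trillion. Later WGM studies have treated the dielectric loss of CaWO$_4$~\cite{Hartman25} and detected impurities in CaF$_2$ below the limits of mass spectrometry~\cite{Samuels}. Here we ask what concentration the measured coupling requires, and how small a concentration such a resonator could ever detect. The work is analytical, and the spectroscopic data are those of Ref.~\onlinecite{Hartman}.

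The second question has been answered for particular readouts, including continuous-wave~\cite{Feher}, echo~\cite{Bienfait16}, squeezed~\cite{Bienfait17} and photon counting~\cite{Albertinale,Billaud} detection. Classical pulse sequences have also been optimised~\cite{Ernst,Lapert,Ansel}. Bounds over all quantum protocols are known for a prescribed force on a lossy mode, and for a frequency shift at fixed photon number~\cite{Wan,Gorecki}. Spins differ from both, because they saturate and become entangled with the probe. To our knowledge a sharp bound that includes these effects has not been given.

The resonator of Ref.~\onlinecite{Hartman} is a cylinder of volume $V=13.5$~cm$^3$ with $Q$-factors of up to $3\times10^7$. We write the magnetic field of a mode as $\sqrt{\mu_0\hbar\omega/2}\,(\bm h a+\bm h^*a^\dagger)$, with $\int|\bm h|^2dV=1$ over all space. An ion at $\bm r_j$ with transition moment $\bm d$ then couples at the rate $g_j=-\sqrt{\mu_0\omega/2\hbar}\;\bm d\cdot\bm h^*(\bm r_j)$. Let its lower and upper levels, $|l\rangle$ and $|u\rangle$, differ in population by $\Delta p$. In linear response the collective coupling is $g^2=\Delta p\sum_j|g_j|^2$, which for a uniform concentration $n$ takes the standard form~\cite{LeDantec,Franco};
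\begin{equation}
g^2=\frac{\mu_0\omega g_L^2\mu_B^2}{2\hbar}\,n\,w\,\Delta p\,,
\label{eq:g}
\end{equation}
where $g_L$ is the Land\'e factor and $w$ is the integral of $|\langle l|\bm S|u\rangle\cdot\bm h^*|^2$ over the crystal. The measured interaction has $g/2\pi=1.12\pm0.34$~MHz at $\omega/2\pi=14.934048$~GHz and 169~mT. With $g_L=1.99$, the central value gives
\begin{equation}
n\,w\,\Delta p=2.60\times10^{14}~\text{cm}^{-3}.
\label{eq:product}
\end{equation}
The expression used in Ref.~\onlinecite{Hartman}, at unit filling factor, corresponds to $w\Delta p=1/2$ and hence to $n=5.20\times10^{14}$~cm$^{-3}$. The reported value equals this divided by $2\pi$ to all three digits, which is the result of entering $g$ and $\omega$ as cyclic frequencies. The choice $w\Delta p=1/2$ also needs revision, because the observed line joins two excited levels of a spin $S=7/2$.

These levels follow from the Hamiltonian fitted in Ref.~\onlinecite{Hartman};
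\begin{equation}
\begin{split}
\mathcal H={}&g_L\mu_BBS_z+B_2^0O_2^0+B_4^0O_4^0\\
&+B_4^4O_4^4+B_6^0O_6^0+B_6^4O_6^4\,,
\end{split}
\label{eq:spin}
\end{equation}
where $O_k^q$ are Stevens operators. The sample is described there as having a radial c-axis, whereas Eq.~(\ref{eq:spin}) has the field along that axis. We follow the Hamiltonian, since it is what was matched to the twelve reported Gd$^{3+}$ lines. Our concentration bounds depend on this assignment, although Eq.~(\ref{eq:product}) does not.

With the published coefficients, the diagonal crystal field energies for $|S_z|=7/2,5/2,3/2,1/2$ are $-19.829$, $-1.880$, $8.505$ and $13.204$~GHz. Off-diagonal elements of magnitude $0.50$~GHz join $\pm7/2$ to $\mp1/2$, and elements of $0.73$~GHz join $\pm5/2$ to $\mp3/2$. At 169~mT the Zeeman term is $4.707\,S_z$~GHz. The four $2\times2$ blocks then give the levels in Tab.~\ref{tab:levels}. The transition $|{-5/2}\rangle\to|{-3/2}\rangle$ lies $0.11$~GHz from the mode, and every other transition is more than $0.6$~GHz away.

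\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccc}
Dominant $S_z$&Energy (GHz)&Dominant $S_z$&Energy (GHz)\\
\hline
$-7/2$&0&$+5/2$&46.26\\
$-5/2$&22.64&$-1/2$&47.18\\
$+7/2$&32.94&$+1/2$&51.87\\
$-3/2$&37.69&$+3/2$&51.89
\end{tabular}
\end{ruledtabular}
\caption{Levels of CaWO$_4$:Gd$^{3+}$ at 169~mT, from Eq.~(\ref{eq:spin}).}
\label{tab:levels}
\end{table}

The two states of this transition have the form
\begin{align*}
|l\rangle&=\cos\theta_l|{-5/2}\rangle+\sin\theta_l|{+3/2}\rangle,\\
|u\rangle&=\cos\theta_u|{-3/2}\rangle+\sin\theta_u|{+5/2}\rangle.
\end{align*}
Thus $\langle l|S_-|u\rangle=\sqrt{12}\cos(\theta_l-\theta_u)$, while the elements of $S_+$ and $S_z$ vanish. It follows that $w\leq3\int|h_x-ih_y|^2dV$. This is at most 3 for a standing wave, for which $\bm h$ is real, and at most 6 for any polarisation. No further identification of the mode is needed.

Equilibrium at the refrigerator temperature of 30~mK would give $\Delta p\sim10^{-16}$, so the ions were not in that state. Ref.~\onlinecite{Hartman} attributes the excess excitation to the slow transition between $|\pm7/2\rangle$. We therefore assume only that the populations $p_1,p_2,p_3$ of $|{-7/2}\rangle,|{-5/2}\rangle,|{-3/2}\rangle$, which are joined by allowed transitions, have Boltzmann ratios at some positive temperature. That temperature and the other five populations are arbitrary, and may vary across the crystal. Put $p_2/p_1=x^3\leq1$. Since $37.69/22.64<5/3$, we have $p_3/p_1\geq x^5$. Together with $p_1+p_2+p_3\leq1$, this gives;
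\begin{equation}
\Delta p\leq\frac{x^3-x^5}{1+x^3+x^5}\leq c\,,\qquad c=0.116.
\label{eq:pop}
\end{equation}
The last inequality is equivalent to $(1-c)x^3-(1+c)x^5\leq c$. The left side peaks at $x^2=3(1-c)/[5(1+c)]=0.47527$, where it equals $\frac25(1-c)x^3=0.11586$, as required. Equations~(\ref{eq:product}) and (\ref{eq:pop}) yield, for a standing wave,
\begin{equation}
n\geq7.4\times10^{14}\left(\frac{g/2\pi}{1.12~\text{MHz}}\right)^2\text{cm}^{-3}.
\label{eq:nGd}
\end{equation}
With $1.28\times10^{22}$ Ca sites per cm$^3$, this is about 58~ppb, compared with the reported 6.5~ppb. At the lower end of the error bar on $g$ the bound is still $3.6\times10^{14}$~cm$^{-3}$. Weaker assumptions are compared in Tab.~\ref{tab:bounds}. The reported value can be recovered only with strongly non-thermal populations.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
Populations&$\Delta p\leq$&Standing wave&Any mode\\
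\hline
Any temperature&0.116&7.4&3.7\\
$p_2\leq p_1$ only&1/2&1.7&0.86\\
Unrestricted&1&0.86&0.43
\end{tabular}
\end{ruledtabular}
\caption{Lower bounds on the Gd$^{3+}$ concentration in units of $10^{14}$~cm$^{-3}$, for $g/2\pi=1.12$~MHz. The reported value is 0.828.}
\label{tab:bounds}
\end{table}

To find the detection limit, we consider $N$ two-level ions with arbitrary transition frequencies, and $K$ modes with internal energy loss rates $\Gamma_k=\omega_k/Q_k$. In angular frequency units their interaction is;
\begin{equation}
H=\sum_k\big(a_k^\dagger J_k+a_kJ_k^\dagger\big),\qquad J_k=\sum_jg_{jk}\sigma_j^-\,,
\label{eq:H}
\end{equation}
where $\sigma_j^-$ lowers ion $j$. Each ion starts in equilibrium with polarisation $m_0$. It relaxes through its own Markovian bath, according to the Bloch equations with times $T_1$ and $T_2$.

A protocol of duration $t$ must decide whether these ions are present or absent, the two cases being equally likely. It may prepare the modes and any ancillas in any state, apply any operations or measurements to them at any time, and rotate the ions with classical fields. All of these choices may depend on earlier outcomes, and the energy used is finite but unrestricted. The ions are observed only through the modes, and the loss and relaxation baths are inaccessible. We will show that every such protocol has an error probability bounded by;
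\begin{gather}
P_{\rm err}\geq\tfrac12\Big(1-\sqrt{1-F^2}\Big),\label{eq:err}\\
F\geq e^{-\cN/2}-\sqrt{\cN R}-\tfrac{\sqrt3}{2}R\,,\label{eq:main}
\end{gather}
where $F$ is the root fidelity between the final states of the apparatus in the two cases, and
\begin{equation}
\cN=C\,\frac{m_0^2T_2(t+2T_1)}{16T_1}\,,\qquad R=t\sum_{j,k}\frac{|g_{jk}|^2}{\Gamma_k}\,.
\label{eq:NR}
\end{equation}
For one mode $C=(\sum_j|g_j|)^2/\Gamma$. For any number of modes one may take $C=N\Lambda$, where $\Lambda$ is the largest eigenvalue of $G_{kl}=\sum_jg_{jk}g_{jl}^*/\sqrt{\Gamma_k\Gamma_l}$. Here $\cN$ measures coherent emission and grows as $N^2$, while $R$ measures incoherent emission and grows as $N$. Equation~(\ref{eq:err}) holds for any two states~\cite{Helstrom,Fuchs}, so it remains to prove Eq.~(\ref{eq:main}).

We begin with ions subject to classical fields alone. Such fields rotate each Bloch vector $\bm m$ without changing its length, so
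\begin{equation*}
\frac{d|\bm m|^2}{ds}=-\frac{2m_\perp^2}{T_2}+\frac{2m_z(m_0-m_z)}{T_1}
\leq-\frac{2m_\perp^2}{T_2}+\frac{m_0^2}{2T_1}.
\end{equation*}
This is the balance that underlies the classical optimum~\cite{Ernst,Lapert}. Integrating from $|\bm m|=m_0$, and using $|\langle\sigma_j^-\rangle|=m_\perp/2$, gives $\int_0^t|\langle\sigma_j^-\rangle|^2ds\leq\cN/C$ for each ion. The mean sources $\bar J_k=\sum_jg_{jk}\langle\sigma_j^-\rangle$ therefore obey;
\begin{equation}
\int_0^t\sum_k\frac{|\bar J_k|^2}{\Gamma_k}\,ds\leq\cN\,.
\label{eq:classical}
\end{equation}
For one mode this is the triangle inequality for square-integrable functions. In general it follows because the integrand is at most $\Lambda\sum_j|\langle\sigma_j^-\rangle|^2$. Equation~(\ref{eq:classical}) holds for every realisation of a random field, including white noise.

A quantum probe entangles the ions, so this argument cannot be applied to them directly. We instead apply it to fictitious ions, placed in the environment of the empty resonator and driven by a measurement of its lost photons. Bounding distinguishability through a choice of purification is an established method~\cite{Escher,Molmer,Demkowicz}, as is reproducing an interaction by measurement and feedback~\cite{Wiseman,Kafri}. Their combination is useful here because it keeps the fictitious ions in a product state.

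Take one mode, and split its loss into the two channels $L_1=\sqrt{\Gamma/2}\,a$ and $L_2=-iL_1$. Write $J=X+iY$ with $X$ and $Y$ Hermitian, and set $M_1=\sqrt{2/\Gamma}\,X$ and $M_2=\sqrt{2/\Gamma}\,Y$. Then
\begin{equation}
H=\sum_{\nu=1,2}(L_\nu+L_\nu^\dagger)M_\nu\,.
\label{eq:split}
\end{equation}
Let $y_1,y_2$ be independent Wiener processes, with average $\E$. For the empty resonator we use the vector $\phi=\chi\otimes\Xi$, defined by the It\^o equations;
\begin{align}
d\chi&=\sum_\nu\big(-\tfrac12L_\nu^\dagger L_\nu\,ds+L_\nu\,dy_\nu\big)\chi\,,\\
d\Xi&=\sum_\nu\big(-\tfrac12M_\nu^2\,ds-iM_\nu\,dy_\nu\big)\Xi\,,
\end{align}
where $\chi$ describes the apparatus and $\Xi$ describes the fictitious ions with their purified baths. The average $\E|\chi\rangle\langle\chi|$ obeys the master equation of the empty lossy mode. The second equation is $d\Xi=-i\sum_\nu M_\nu\Xi\circ dy_\nu$ in Stratonovich form, which is a separate rotation of each ion. Hence $\Xi$ remains a normalised product state, and $\bar J=\langle\Xi|J|\Xi\rangle$ satisfies Eq.~(\ref{eq:classical}) for each record.

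For the resonator containing real ions we use a vector $\psi$ on the same space, with the same initial value;
\begin{equation}
\begin{split}
d\psi={}&-\Big[iH+\tfrac12\sum_\nu\big(L_\nu^\dagger L_\nu+|\zeta_\nu|^2\big)\Big]\psi\,ds\\
&+\sum_\nu(L_\nu+\zeta_\nu)\psi\,dy_\nu\,,
\end{split}
\end{equation}
where $\zeta_1=-i\bar J^*/\sqrt{2\Gamma}$ and $\zeta_2=i\zeta_1$. Since $\sum_\nu\zeta_\nu^*L_\nu=0$, all terms in $\zeta_\nu$ cancel from the equation for $\E|\psi\rangle\langle\psi|$, leaving the true master equation. Both $\|\phi\|^2$ and $\|\psi\|^2$ are martingales of unit mean.

We have not displayed the free evolution, the spin baths or the operations of the protocol. These act by the same isometries on $\phi$ and $\psi$, so they preserve the overlap, and they also preserve the product form of $\phi$. Any measurement outcomes are added to the record and summed over in $\E$. Thermal noise in the mode may be included among these common operations.

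By the It\^o product rule, the drift of $\langle\phi|\psi\rangle$ is $\langle\phi|D|\psi\rangle$, with
\begin{equation*}
\begin{split}
D={}&-iH+i\sum_\nu(L_\nu+L_\nu^\dagger)M_\nu\\
&+\sum_\nu\big(i\zeta_\nu M_\nu-\tfrac12M_\nu^2-\tfrac12|\zeta_\nu|^2\big).
\end{split}
\end{equation*}
The first line vanishes by Eq.~(\ref{eq:split}). No photon operator remains, which is why the result is independent of the probe. Writing $J=\bar J+\delta$, we obtain
\begin{equation}
\begin{split}
D&=-\frac{1}{2\Gamma}\big(\{J,J^\dagger\}+|\bar J|^2-2\bar J^*J\big)\\
&=-\frac{1}{2\Gamma}\big(|\bar J|^2+2\bar J\delta^\dagger+\{\delta,\delta^\dagger\}\big).
\end{split}
\end{equation}
The scalar term is removed by the integrating factor $Z(s)=\exp[\int_0^s|\bar J|^2ds'/2\Gamma-\cN/2]$, giving
\begin{equation}
\begin{split}
\E\big[Z\langle\phi|\psi\rangle\big]_{t}={}&e^{-\cN/2}
-\frac1\Gamma\,\E\!\int_0^t\!Z\bar J\langle\delta\phi|\psi\rangle\,ds\\
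&-\frac1{2\Gamma}\,\E\!\int_0^t\!Z\langle\phi|\{\delta,\delta^\dagger\}|\psi\rangle\,ds .
\end{split}
\label{eq:overlap}
\end{equation}
Equation~(\ref{eq:classical}) ensures that $Z\leq1$. As functions of the record, $\phi$ and $\psi$ purify the two apparatus states, and they still do so after multiplication by any record-dependent phase. The fidelity is at least the overlap of any two purifications~\cite{Uhlmann}. Hence $F\geq\E|\langle\phi|\psi\rangle|$, which is at least the modulus of the left side of Eq.~(\ref{eq:overlap}).

Both integrals can now be bounded using fluctuations in the product state alone. Put $v=\sum_j|g_j|^2$. Independence gives $\|\delta\phi\|^2\leq v\|\phi\|^2$, and the martingale property gives
\begin{equation*}
\E\int_0^t|\bar J|^2\|\psi\|^2ds=\E\Big[\|\psi(t)\|^2\int_0^t|\bar J|^2ds\Big]\leq\Gamma\cN .
\end{equation*}
By the Cauchy--Schwarz inequality, the first integral term is at most $\sqrt{vt\,\Gamma\cN}/\Gamma=\sqrt{\cN R}$ in modulus. For the second, $\{\delta,\delta^\dagger\}=2(\delta_X^2+\delta_Y^2)$, where $\delta_X$ and $\delta_Y$ are the fluctuations of $X$ and $Y$. Each is a sum of independent, centred Pauli variables with weights $|g_j|/2$. A Pauli variable of mean $m$ has variance at most 1 and fourth central moment $(1-m^2)(1+3m^2)<3$. Therefore $\langle\delta_X^4\rangle$ and $\langle\delta_Y^4\rangle$ are at most $3(v/4)^2$, and $\|\{\delta,\delta^\dagger\}\phi\|\leq\sqrt3\,v\|\phi\|$. The second term is thus at most $\sqrt3R/2$, which proves Eq.~(\ref{eq:main}) for one mode.

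With several modes, each receives its own pair of Wiener processes. The state $\Xi$ is still a product, and $D$ becomes a sum over $k$. The same estimates then apply, with the Cauchy--Schwarz inequality taken over $k$ as well. This completes the proof.

We next show that the single-mode bound is attained for large ensembles. Let $N\to\infty$ with a fixed, bounded distribution of $N|g_j|$ and bounded detunings, so that $R\to0$. Couple a port at the critical rate $\Gamma$, and apply a coherent drive that would give the empty mode an amplitude $\alpha(s)$. With $a=\alpha+b$, the ions experience the classical field $\alpha$ and the residual coupling $b^\dagger J+bJ^\dagger$. Compare this with the evolution in which the residual $J$ is replaced by its mean $\bar J$ under the classical field. There the ions remain in a product state and $b$ remains coherent, with amplitude obeying
\begin{equation}
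\dot\beta=-\Gamma\beta-i\bar J\,.
\end{equation}
The omitted term $b^\dagger\delta+b\delta^\dagger$ has norm at most $(2|\beta|+1)\sqrt v=O(N^{-1/2})$ on this state. Integrating over the duration $t$ shows that the two evolutions converge. The ions therefore displace the coherent output by $\sqrt\Gamma\beta$, which for steady $\bar J$ and $\Gamma t\gg1$ gives $F=\exp(-|\bar J|^2t/2\Gamma)$.

Absorb the phase of each $g_j$ into $\sigma_j^-$. For $t\gg T_1$, equality in Eq.~(\ref{eq:main}) is then reached if the ions are held at a common transverse polarisation
\begin{equation}
m_x=\frac{m_0}{2}\sqrt{\frac{T_2}{T_1}}\,.
\label{eq:opt}
\end{equation}
For equal couplings an off-resonant continuous wave suffices. At Rabi frequency $\Omega$ and detuning $\Delta$, the steady state is $m_x=m_0\Omega\Delta T_2^2/(1+\Delta^2T_2^2+\Omega^2T_1T_2)$. With $\Omega=\Delta\sqrt{T_2/T_1}$, this tends to Eq.~(\ref{eq:opt}) once $\Delta$ greatly exceeds both $1/T_2$ and the inhomogeneous line-width.

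For a general mode profile, apply rapidly repeated $\pi$ rotations about the axis $\bm e=(\sin\theta,0,\cos\theta)$, where $\tan\theta=\sqrt{T_2/T_1}$. As the pulse spacing tends to zero, the Bloch generator is replaced by its average with its rotated copy. The components normal to $\bm e$ then decouple and decay. At any detuning the remaining component obeys
\begin{equation}
\dot m_e=-\Big(\frac{\sin^2\theta}{T_2}+\frac{\cos^2\theta}{T_1}\Big)m_e+\frac{m_0\cos\theta}{T_1}\,.
\end{equation}
Its steady value is $m_0/(2\cos\theta)$, so $m_x=m_e\sin\theta$ again satisfies Eq.~(\ref{eq:opt}). The required pulses exist by a result of Li and Khaneja~\cite{Li}: sequences of $x$ and $y$ pulses approximate any rotation arbitrarily well, uniformly over a compact interval of positive coupling strengths. Raising $\alpha$ makes these sequences arbitrarily short. Ions with $N|g_j|<\eta$ may be left out, since they contribute at most $\eta$ to $\sum_j|g_j|$ and $\eta$ is arbitrary.

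Thus $F=e^{-\cN/2}$ is the exact optimum in this limit. The two output states are pure, so the Helstrom measurement~\cite{Helstrom} also attains Eq.~(\ref{eq:err}). Squeezing and photon counting can improve a given spectrometer~\cite{Bienfait17,Albertinale}, but they cannot pass this optimum. Single-spin fluorescence~\cite{Wang} lies outside the regime $R\ll1$, and there we do not claim that Eq.~(\ref{eq:main}) is tight.

The limit can be expressed as a concentration without knowing the mode profiles. We replace sums over ions by integrals, as in Eq.~(\ref{eq:g}), and let $Q$ be the largest $Q_k$. For a unit vector $\bm z$, orthonormality of the $\bm h_k$ gives
\begin{equation*}
\bm z^\dagger G\bm z\leq\frac{\mu_0n|\bm d|^2}{2\hbar}\int\Big|\sum_kz_k\sqrt{Q_k}\,\bm h_k\Big|^2dV
\leq\frac{\mu_0n|\bm d|^2Q}{2\hbar}.
\end{equation*}
This bounds $\Lambda$. Since $N=nV$ and $R\leq K\Lambda t$, we find;
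\begin{equation}
\begin{split}
\cN&\leq\frac{\mu_0|\bm d|^2QVm_0^2\,T_2(t+2T_1)}{32\hbar T_1}\,n^2,\\
R&\leq\frac{\mu_0|\bm d|^2QKt}{2\hbar}\,n\,.
\end{split}
\label{eq:conc}
\end{equation}
The bound on the coherent signal does not grow with the number of modes. As an illustration, take one mode of the CaWO$_4$ resonator and a fully polarised spin-1/2 species with $g_L=2$, so that $|\bm d|^2=2\mu_B^2$. Assume $T_1=10$~ms, $T_2=100~\mu$s and $t=1$~s. At $n=10^3$~cm$^{-3}$, or $8\times10^{-20}$ of the Ca sites, Eq.~(\ref{eq:conc}) gives $\cN<0.27$ and $R<0.031$. Then $F>0.75$, and every protocol errs with probability above 16\%.

The optimal drives are idealised, but a weak probe should already pass the parts per trillion level. In linear response an unsaturated line at detuning $\Delta$ shifts the mode by $g^2/\Delta$. At critical coupling and dissipated power $P$, this gives $(g^2/\Delta)^2Pt/(\hbar\omega\Gamma^2)$ signal photons. Consider the 14.934~GHz mode, which has $Q=6.5\times10^6$, and the same species with $w=1/4$. One part per quadrillion, $n=1.3\times10^7$~cm$^{-3}$, corresponds to $g/2\pi\approx126$~Hz. For $\Delta/2\pi=10$~MHz and $P=1$~nW, about 50 signal photons arrive per second. This estimate assumes a line narrower than $\Delta$, a nearly quantum-limited receiver, and a fractional frequency stability better than $10^{-13}$.

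This study has revised both concentration figures reported for multi-mode spectroscopy of CaWO$_4$. Under the published line assignment, a standing wave mode implies about nine times the reported Gd$^{3+}$ content or more, at any spin temperature. This is a lower bound, and a measurement of a ground state line or of the temperature dependence of the coupling~\cite{Rajendran} is needed to fix the value. The unassigned species of Ref.~\onlinecite{Hartman} remain unidentified. Within the Bloch model, detection by any quantum protocol is limited by Eq.~(\ref{eq:main}), and for a large ensemble in one mode a classical drive attains that limit. The margin between this limit and present experiments suggests that high-$Q$ dielectric resonators could assay crystals for quantum and rare-event applications at far lower impurity levels than have so far been measured.

\end{document}
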